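\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uqhat}{U_q(\widehat{\mathfrak{sl}}_2)}

\begin{document}

\title{\bf A Short Proof of the Benkart--Terwilliger Theorem\\
on $\uqhat$ and its Borel Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix signs $\varepsilon_0,\varepsilon_1$. Benkart and Terwilliger proved two
statements about finite-dimensional irreducible modules of type
$(\varepsilon_0,\varepsilon_1)$.
\begin{enumerate}
\item[(i)] Such a module for the Borel subalgebra $\uqhat^{\geq 0}$ has exactly
one extension to $\uqhat$, and the extension is irreducible of the same type.
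\item[(ii)] Such a module for $\uqhat$ stays irreducible, and keeps its type, on
restriction to $\uqhat^{\geq 0}$.
\end{enumerate}
We give a short, self-contained proof, valid in every characteristic. Each missing
Chevalley generator is defined by a recursion on a space of words, and an
inspection of one degree shows that it descends to the given module.
\end{abstract}

\section{The algebra $\uqhat$ and its Borel subalgebra}

The quantum affine algebra $\uqhat$ has its origin in the study of the
Yang--Baxter equation. Its Borel subalgebra is of interest in its own right,
through Baxter's $Q$-operators (see \cite{HJ}) and through tridiagonal pairs (see
\cite{IT}). Benkart and Terwilliger \cite{BT} discovered that, up to a
normalization, the two algebras have the same finite-dimensional irreducible
modules. The purpose of this paper is to give a simpler proof of their result.

We work over an algebraically closed field $\F$ of any characteristic, and
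$q\in\F$ is neither zero nor a root of unity. Write $[X,Y]=XY-YX$ and
\begin{gather*}
[n]=\frac{q^n-q^{-n}}{q-q^{-1}}\qquad (n\in\Z),\\
S(X,Y)=X^3Y-[3]X^2YX+[3]XYX^2-YX^3 .
\end{gather*}
Thus $[-n]=-[n]$, and $[n]\neq 0$ for $n\neq 0$.

\begin{definition}\label{def:uq}
The $\F$-algebra $\uqhat$ is presented by generators $e_i^{\pm}$ and commuting
invertible generators $K_i$ $(i=0,1)$, subject to the following relations, in which
$\{i,j\}=\{0,1\}$:
\begin{gather*}
K_ie_i^{\pm}K_i^{-1}=q^{\pm2}e_i^{\pm},\qquad
K_ie_j^{\pm}K_i^{-1}=q^{\mp2}e_j^{\pm},\\
\lbrack e_i^+,e_i^-\rbrack=\frac{K_i-K_i^{-1}}{q-q^{-1}},\qquad
[e_i^+,e_j^-]=0,\qquad S(e_i^{\pm},e_j^{\pm})=0.
\end{gather*}
The elements $e_i^+,K_i^{\pm1}$ generate the \emph{Borel subalgebra}
$\uqhat^{\geq0}$.
\end{definition}

The results of \cite{BT} are first formulated for a variant of the Borel
subalgebra.

\begin{definition}\label{def:U}
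The $\F$-algebra $U^{\geq0}$ is presented by generators $R,L$ and an invertible
generator $K$, subject to
\[
KRK^{-1}=q^2R,\qquad KLK^{-1}=q^{-2}L,\qquad S(R,L)=S(L,R)=0.
\]
\end{definition}

Let $V$ be a finite-dimensional irreducible $U^{\geq0}$-module, and choose a
maximal string $\theta,\theta q^2,\ldots,\theta q^{2d}$ of eigenvalues of $K$. The
corresponding eigenspaces span a nonzero submodule, so
\begin{equation}\label{eq:weights}
V=V_{-d}\oplus V_{-d+2}\oplus\cdots\oplus V_d,
\end{equation}
where each summand is nonzero and $K$ acts on $V_n$ as $\alpha q^n$, with
$\alpha=\theta q^d$. The scalar $\alpha$ is the \emph{type} of $V$. Now let $V$ be
a finite-dimensional irreducible module for $\uqhat$ or $\uqhat^{\geq0}$. The same
argument applies to $K_0$, and the central element $K_0K_1$ acts as a scalar. Hence
there is a decomposition \eqref{eq:weights} in which $K_0,K_1$ act on $V_n$ as
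$\alpha q^n,\beta q^{-n}$, and the pair $(\alpha,\beta)$ is the \emph{type} of $V$.
For $\uqhat$ one always has $\alpha,\beta\in\{1,-1\}$ \cite[Prop.~3.2]{CP}. This
explains the hypotheses below, but it is not used in the proofs.

Fix $\varepsilon_0,\varepsilon_1\in\{1,-1\}$ and a nonzero $\alpha\in\F$. We call
actions of $U^{\geq0}$ and $\uqhat$ on the same space \emph{compatible} if, as
operators on that space,
\begin{equation}\label{eq:compat}
e_0^+=R,\qquad e_1^+=L,\qquad K_0=\varepsilon_0\alpha^{-1}K,\qquad
K_1=\varepsilon_1\alpha K^{-1}.
\end{equation}
The next two statements are Theorems 1.16 and 1.17 of \cite{BT}.

\begin{theorem}\label{thm:ext}
A finite-dimensional irreducible $U^{\geq0}$-module of type $\alpha$ carries
exactly one compatible action of $\uqhat$. Under this action it is irreducible of
type $(\varepsilon_0,\varepsilon_1)$.
\end{theorem}

\begin{theorem}\label{thm:res}
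A finite-dimensional irreducible $\uqhat$-module of type
$(\varepsilon_0,\varepsilon_1)$ carries exactly one compatible action of
$U^{\geq0}$. Under this action it is irreducible of type $\alpha$.
\end{theorem}

Section~\ref{sec:prelim} contains four elementary lemmas. The argument for
Theorem~\ref{thm:ext} is outlined in Section~\ref{sec:outline} and carried out in
Sections~\ref{sec:M}--\ref{sec:ext}. Theorem~\ref{thm:res} is proved in
Section~\ref{sec:res}, and the statement in the abstract is deduced in
Section~\ref{sec:borel}. No result from the literature on quantum groups is assumed.

The harder of the two results is Theorem~\ref{thm:ext}. Its proof in
\cite[Sections 4--11]{BT} diagonalizes $K+R$ and $K^{-1}+L$, intersects the
resulting flags to get two split decompositions, and recovers $e_0^-,e_1^-$ from
these. Bowman \cite{Bow} extended that method to all affine types in characteristic
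zero. Funk-Neubauer \cite{FN} adapted it to the case where irreducibility is
replaced by the bijectivity of certain powers of $R$ and $L$. A different proof over
$\mathbb C$, due to Hattai and Ito \cite[Section~3]{HI}, rests on the classification
of the irreducible Borel modules by Drinfeld polynomials \cite{IT}. For the
restriction statement alone, see also \cite[Prop.~2.7]{CG} and the short argument
with Drinfeld generators in \cite[Prop.~3.5]{HJ}.

The proof below needs no split decomposition, no Drinfeld generators and no
classification, and it diagonalizes nothing besides $K$. Several of its ingredients
are known. Lemma~\ref{lem:sl2} is standard $U_q(\mathfrak{sl}_2)$ theory, and
Lemma~\ref{lem:serre} is the computation behind the triangular decomposition; see
\cite[Chapters 2 and 4]{Jan}. The kernel arguments of Lemmas~\ref{lem:bar}
and~\ref{lem:schur} occur in \cite[Sections 11 and 12]{BT}, and the dimension count
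\eqref{eq:sym} occurs in \cite[Section~3]{HI}. The space $M$ of Section~\ref{sec:M}
is modeled on the integrable quotients of Verma modules \cite[Chapter~5]{Jan} and on
Weyl modules \cite{CPW}. To our knowledge, the new step is the descent from $M$ in
Theorem~\ref{thm:l}, which replaces the split decompositions.

\section{Preliminaries}\label{sec:prelim}

A \emph{graded space} is a vector space $M=\bigoplus_{n\in\Z}M_n$. A linear map has
\emph{degree} $k$ if it sends the component of degree $n$ into that of degree $n+k$
for all $n$. On any graded space, $H$ denotes the map that acts on $M_n$ as $[n]$.
To \emph{reverse the grading} is to give $M_n$ the degree $-n$; this replaces $H$ by
$-H$.

\begin{definition}\label{def:RL}
An \emph{$RL$-space} is a graded space $M$ with linear transformations $R,L$ of
degrees $2,-2$. A subspace is \emph{stable} if it is graded and invariant under $R$
and $L$. We call $M$ \emph{irreducible} if $M\neq0$ and its only stable subspaces
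are $0$ and $M$. A \emph{partner of $R$} is a linear transformation $l$ of degree
$-2$ such that
\[
[R,l]=H,\qquad [L,l]=0.
\]
A \emph{partner of $L$} is a linear transformation $r$ of degree $2$ such that
\[
[L,r]=-H,\qquad [R,r]=0.
\]
\end{definition}

\begin{remark}\label{rem:sym}
Reversing the grading and interchanging $R$ with $L$ gives another $RL$-space. It
has the same stable subspaces, and the two kinds of partner are interchanged.
\end{remark}

\begin{lemma}\label{lem:bar}
Let $M$ be an $RL$-space in which $R$ has a partner $l$, and let $J$ be a stable
subspace. Then $J+lJ$ and $\{x\in J\mid lx\in J\}$ are stable.
\end{lemma}

\begin{proof}
The map $J\to M/J$, $x\mapsto lx+J$, has degree $-2$. It commutes with $L$, and also
with $R$ because $HJ\subseteq J$. So its image and kernel are stable.
\end{proof}

\begin{lemma}\label{lem:schur}
On a finite-dimensional irreducible $RL$-space, a linear transformation of nonzero
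degree that commutes with $R$ and $L$ is zero.
\end{lemma}

\begin{proof}
Its kernel is stable, and is nonzero because the map is nilpotent.
\end{proof}

Our two computations rely on the identity
\begin{equation}\label{eq:sum}
[m]+[m+2]+\cdots+[m+2k-2]=[k][m+k-1]\qquad(m\in\Z,\ k\geq1),
\end{equation}
obtained by summing two geometric progressions.

\begin{lemma}\label{lem:sl2}
Let $R,l$ be linear transformations of degrees $2,-2$ on a graded space $M$, with
$[R,l]=H$. Then
\begin{equation}\label{eq:comm}
R^kl-lR^k=[k][m+k-1]\,R^{k-1}\quad\text{on }M_m\qquad(m\in\Z,\ k\geq1).
\end{equation}
If $M$ is finite-dimensional, then $R^n:M_{-n}\to M_n$ is bijective for all
$n\geq0$.
\end{lemma}

\begin{proof}
We have $[R^k,l]=\sum_{j=0}^{k-1}R^{k-1-j}HR^j$, so \eqref{eq:comm} follows from
\eqref{eq:sum}.

We prove injectivity by downward induction on $n$, starting from the fact that
$M_{-n}=0$ for large $n$. Let $x\in M_{-n}$ satisfy $R^nx=0$. Then $R^{n+2}lx=0$ by
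\eqref{eq:comm}, so $lx=0$ by induction. Now \eqref{eq:comm} gives
$lR^kx=[k][n+1-k]R^{k-1}x$. Therefore $0=l^nR^nx=([1][2]\cdots[n])^2x$, and $x=0$.
Reversing the grading and interchanging $R$ with $l$, we see that
$l^n:M_n\to M_{-n}$ is injective too. So the two spaces have equal dimension.
\end{proof}

\begin{lemma}\label{lem:serre}
Let $X,Y,Z$ be linear transformations of a graded space $M$, with $X,Y$ of degrees
$2,-2$. If $[X,Z]=aH$ and $[Y,Z]=bH$ for some $a,b\in\F$, then $Z$ commutes with
$S(X,Y)$ and $S(Y,X)$.
\end{lemma}

\begin{proof}
Expand $[S(X,Y),Z]$ on $M_n$ by the Leibniz rule. The two terms
$\pm a[3]([n]+[n+2])XYX$ cancel, leaving
\begin{align*}
&a\bigl([n-2]+[n]+[n+2]-[3][n]\bigr)X^2Y\\
{}+{}&a\bigl([3][n+2]-[n]-[n+2]-[n+4]\bigr)YX^2\\
{}+{}&b\bigl([n]-[3][n+2]+[3][n+4]-[n+6]\bigr)X^3.
\end{align*}
Each coefficient vanishes by \eqref{eq:sum} with $k=3$. For $S(Y,X)$, reverse the
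grading.
\end{proof}

\section{An outline of the argument}\label{sec:outline}

Let $V$ be as in Theorem~\ref{thm:ext}, graded by \eqref{eq:weights}. The whole
problem is to find a partner $l$ of $R$; the rest will follow from symmetry and
Lemmas~\ref{lem:schur} and~\ref{lem:serre}. Choose a nonzero $v\in V_{-d}$. A partner
must kill $v$, and its commutation rules then prescribe $l(wv)$ for every word $w$ in
$R$ and $L$. We must show that this prescription is consistent. To do so we write
$V=M/J$, where $M$ is a space of words on which $l$ is visibly well defined. The
image of $lJ$ in $V$ is stable, so it is $0$ or $V$. It misses the top component
$V_d$, so it is $0$.

\section{The space $M$}\label{sec:M}

Fix an integer $d\geq0$. Let $T$ be the vector space with a basis of symbols $wu$,
where $w$ runs over all words in the letters $R,L$; the empty word gives $u$. Let
$R,L$ act on $T$ by prefixing a letter. Then $T$ is an $RL$-space, graded so that $u$
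has degree $-d$. Define $l$ on basis vectors $x$ by induction on the length of the
word:
\begin{equation}\label{eq:rec}
lu=0,\qquad l(Rx)=R(lx)-Hx,\qquad l(Lx)=L(lx).
\end{equation}
By construction, $l$ is a partner of $R$.

\begin{definition}\label{def:M}
Let $N$ be the smallest stable subspace of $T$ that contains $S(R,L)T$ and
$R^{d+1}u$. Let $M$ be the $RL$-space $T/N$.
\end{definition}

\begin{lemma}\label{lem:N}
We have $lN\subseteq N$. Hence $l$ induces a partner of $R$ on $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:serre}, $l$ commutes with $S(R,L)$. By \eqref{eq:comm},
$lR^{d+1}u=-[d+1][0]R^du=0$. So $\{x\in N\mid lx\in N\}$ contains $S(R,L)T$ and
$R^{d+1}u$. It is stable by Lemma~\ref{lem:bar}, and therefore equals $N$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $lM_{d+2}\subseteq R^{d+1}M$.
\end{lemma}

\begin{proof}
Let $M^{(m)}$ be the span in $M$ of the images of those $wu$ in which $L$ occurs
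exactly $m$ times. It is graded and invariant under $R$, and by \eqref{eq:rec} it is
invariant under $l$. In $M$ we may replace any subword $R^3L$ by a linear combination
of $R^2LR$, $RLR^2$, $LR^3$. Each replacement moves an $L$ to the left, so the
process ends. Since also $R^{d+1}u\in N$, the space $M^{(m)}$ is spanned by the images
of
\[
R^{a_1}L\,R^{a_2}L\cdots R^{a_m}L\,R^bu\qquad(0\leq a_i\leq2,\quad 0\leq b\leq d).
\]
Thus $M^{(m)}$ is finite-dimensional. Applying Lemma~\ref{lem:sl2} to it and summing
over $m$, we get $M_{d+2}=R^{d+2}M_{-d-2}$. Finally,
$lR^{d+2}M\subseteq R^{d+1}M$ by \eqref{eq:comm}.
\end{proof}

\section{The linear transformations $l$ and $r$}\label{sec:lr}

In this section $V$ is a finite-dimensional irreducible $RL$-space on which
$S(R,L)=S(L,R)=0$. We assume that its lowest and highest nonzero components have
degrees $-d$ and $d$.

\begin{theorem}\label{thm:l}
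On $V$, the map $R$ has a unique partner $l$, and the map $L$ has a unique partner
$r$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sym} it is enough to treat $R$. The difference of two partners has
degree $-2$ and commutes with $R$ and $L$, so uniqueness follows from
Lemma~\ref{lem:schur}.

For existence, note that $R^{d+1}V=0$, since $R^{d+1}$ has degree $2d+2$. Choose a
nonzero $v\in V_{-d}$. The map $T\to V$, $wu\mapsto wv$, has degree $0$, commutes with
$R$ and $L$, and kills $S(R,L)T$ and $R^{d+1}u$. So it induces a map $\pi:M\to V$,
which is onto because $V$ is irreducible. Let $J=\ker\pi$. By Lemma~\ref{lem:bar}, the
subspace $\pi(lJ)=\pi(J+lJ)$ of $V$ is stable. By Lemma~\ref{lem:top}, its component
of degree $d$ is
\[
\pi(lJ_{d+2})\subseteq\pi(R^{d+1}M)=R^{d+1}V=0.
\]
As $V_d\neq0$, this stable subspace is proper, and hence zero. Thus $lJ\subseteq J$,
and $l$ induces a partner of $R$ on $M/J\cong V$.
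\end{proof}

\begin{lemma}\label{lem:lrserre}
The partners in Theorem~\ref{thm:l} satisfy $S(r,l)=S(l,r)=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:serre} with $X=r$ and $Y=l$, first for $Z=R$ and then for $Z=L$.
It shows that $S(r,l)$ and $S(l,r)$ commute with $R$ and $L$. Their degrees are $4$
and $-4$, so they vanish by Lemma~\ref{lem:schur}.
\end{proof}

\section{The proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Let $V$ be a finite-dimensional irreducible $U^{\geq0}$-module of type $\alpha$,
graded by \eqref{eq:weights}. The scalars $\alpha q^n$ are distinct. So a subspace is
$K$-invariant if and only if it is graded, and a linear transformation $X$ satisfies
$KXK^{-1}=q^kX$ if and only if it has degree $k$. In particular $V$ is an $RL$-space
whose stable subspaces are its $U^{\geq0}$-submodules, and Section~\ref{sec:lr}
applies to it.

Compatibility prescribes the actions of $e_0^+,e_1^+,K_0,K_1$. These satisfy the
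relations of Definition~\ref{def:uq} that do not involve $e_0^-$ or $e_1^-$, and
\[
\frac{K_0-K_0^{-1}}{q-q^{-1}}=\varepsilon_0H,\qquad
\frac{K_1-K_1^{-1}}{q-q^{-1}}=-\varepsilon_1H.
\]
Write the unknown actions as $e_0^-=\varepsilon_0l$ and $e_1^-=\varepsilon_1r$. The
remaining relations of Definition~\ref{def:uq} then say precisely that
\begin{equation}\label{eq:dict}
l\text{ is a partner of }R,\qquad r\text{ is a partner of }L,\qquad
S(r,l)=S(l,r)=0.
\end{equation}
By Theorem~\ref{thm:l} and Lemma~\ref{lem:lrserre}, exactly one pair $l,r$ has these
properties. Every $\uqhat$-submodule of $V$ is stable, so the resulting module is
irreducible. Its type is $(\varepsilon_0,\varepsilon_1)$ by \eqref{eq:compat}.
\hfill$\Box$

\section{The proof of Theorem~\ref{thm:res}}\label{sec:res}

Let $V$ be a finite-dimensional irreducible $\uqhat$-module of type
$(\varepsilon_0,\varepsilon_1)$, graded by \eqref{eq:weights}. The equations
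\eqref{eq:compat} hold if and only if $R=e_0^+$, $L=e_1^+$, and $K$ acts on $V_n$ as
$\alpha q^n$. These operators satisfy the relations of Definition~\ref{def:U}, so only
irreducibility remains to be shown; the type is then $\alpha$. As in
Section~\ref{sec:ext}, the $U^{\geq0}$-submodules are the stable subspaces, and
$l=\varepsilon_0e_0^-$, $r=\varepsilon_1e_1^-$ satisfy \eqref{eq:dict}.

By Lemma~\ref{lem:sl2} and Remark~\ref{rem:sym}, the maps $R^n:V_{-n}\to V_n$ and
$L^n:V_n\to V_{-n}$ are injective for $n\geq0$. Hence every stable subspace $J$
satisfies
\begin{equation}\label{eq:sym}
\dim J_n=\dim J_{-n}\qquad(n\in\Z).
\end{equation}
Let $W$ be a minimal nonzero stable subspace, and let $c$ be its highest degree. By
\eqref{eq:sym}, $W_{-c}\neq0$. The subspace $W+lW$ is stable by Lemma~\ref{lem:bar}.
It vanishes in degree $c+2$, so by \eqref{eq:sym} it vanishes in degree $-c-2$.
Therefore $lW_{-c}=0$. The stable subspace $\{x\in W\mid lx\in W\}$ is thus nonzero,
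and equals $W$ by minimality. This proves $lW\subseteq W$, and Remark~\ref{rem:sym}
gives $rW\subseteq W$. So $W$ is a nonzero $\uqhat$-submodule, and $W=V$.
\hfill$\Box$

\section{Modules for the Borel subalgebra}\label{sec:borel}

We finish with the form of the result stated in the abstract, which is
\cite[Theorem~13.1]{BT}.

\begin{theorem}
Let $\varepsilon_0,\varepsilon_1\in\{1,-1\}$.
\begin{enumerate}
\item[{\rm (i)}] Every finite-dimensional irreducible $\uqhat^{\geq0}$-module of type
$(\varepsilon_0,\varepsilon_1)$ has exactly one extension to a $\uqhat$-module on the
same space. The extension is irreducible of type $(\varepsilon_0,\varepsilon_1)$.
\item[{\rm (ii)}] Every finite-dimensional irreducible $\uqhat$-module of type
$(\varepsilon_0,\varepsilon_1)$ restricts to an irreducible $\uqhat^{\geq0}$-module of
type $(\varepsilon_0,\varepsilon_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
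In either case $K_1=\varepsilon_0\varepsilon_1K_0^{-1}$ on the given module. Hence
$R=e_0^+$, $L=e_1^+$, $K=\varepsilon_0K_0$ define an action of $U^{\geq0}$ that
satisfies \eqref{eq:compat} with $\alpha=1$, and whose submodules are exactly the
$\uqhat^{\geq0}$-submodules. Now (i) follows from Theorem~\ref{thm:ext}, and (ii) from
Theorem~\ref{thm:res}.
\end{proof}

\end{document}
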